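\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\boN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{thA}{Theorem A}

\title{Compact minimal surfaces in finite volume hyperbolic $3$-manifolds:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Collin, Hauswirth, Mazet and Rosenberg
that every complete hyperbolic $3$-manifold of finite volume contains a compact
embedded minimal surface. A Liouville argument on the min-max surface keeps it
out of the cusps. This replaces the structure theory for limits of minimal
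surfaces of bounded index.
\end{abstract}

\section{Introduction}

Min-max theory produces a closed embedded minimal surface in every closed
Riemannian $3$-manifold \cite{Pit}. In a complete manifold of finite volume it
produces a minimal surface of finite area \cite{ChLi}, which need not be compact.
For hyperbolic manifolds, Collin, Hauswirth, Mazet and Rosenberg
\cite{CHMR,Cor} obtained a compact one. The purpose of this paper is to give a
simpler proof of their result.

\begin{thA}
Let $\boN$ be a complete hyperbolic $3$-manifold of finite volume, orientable or
not. Then $\boN$ contains a compact embedded minimal surface without boundary.
\end{thA}

The strategy of \cite{CHMR}, which we keep, is to replace each cusp by a long
tube closed off by a solid torus, and to apply min-max in the resulting closed
manifold. An area bound prevents the surface from crossing a tube. The
difficulty is to show that it does not enter a tube at all.

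In \cite{CHMR} this was deduced from a maximum principle for arbitrary embedded
minimal surfaces, in whose proof A.~Song found a mistake. The corrigendum
\cite{Cor} proves the principle for surfaces of bounded index. It uses the work
of Chodosh, Ketover and Maximo \cite{CKM} to obtain a limit lamination which
extends across the points where the index concentrates. It then reassembles a
closed surface from punctured sheets and the pieces lying near these points.
Song \cite{Son} builds on \cite{CHMR,Cor} to find infinitely many closed minimal
surfaces in $\boN$. Earlier, Colding and Gabai \cite[Theorem~2.21]{CoGa} had
shown that closed embedded minimal surfaces of index one cannot go far into a
hyperbolic cusp. Their proof describes the surface near its unstable part as a
catenoid, using the classification of index one surfaces in $\R^3$ and estimates
for stable annuli. They mention in a footnote that a weaker description would
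suffice.

Our proof needs no description of the surface near its unstable part, and takes
no limit of surfaces. One test function shows that intrinsic balls about the
highest point have quadratic area growth. A logarithmic cut-off then shows that
the height is almost constant on a large intrinsic ball, whatever necks this ball
contains. Such a ball contains a point which is intrinsically far from the
unstable part. The single sheet through this point closes up, which contradicts
the classical maximum principle. Thus laminations, removable singularity theorems
and classification theorems all disappear from the proof. Apart from textbook
facts, we use only the min-max theorem with its index bound and the curvature
estimate for stable surfaces. Both also underlie \cite{Cor}.

The individual tools are known. The test function is Pogorelov's \cite{Pog} (see
also \cite{CoMi}). That finite index forces parabolicity goes back to
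Fischer-Colbrie \cite{FC}, and Pogorelov's method has been applied to operators
of finite index in \cite{BeCa,Esp}. The Liouville argument is classical
\cite{ChYa}. The choice of an almost smallest unstable ball is as in \cite{CoGa},
and both \cite{CoGa} and \cite{Cor} close up sheets by means of their vertical
order. What we add is the observation that the Liouville argument is uniform in
the size of the unstable ball, so that it can take the place of the structure
theory.

Section~\ref{sec:facts} describes the metrics we put on the ends and states the
two results we quote. Section~\ref{sec:cusp} contains the maximum principle, and
Section~\ref{sec:exist} the proof of Theorem~A.

\section{Some facts about $\boN$ and about minimal surfaces}
\label{sec:facts}

\subsection{The ends}

Outside a compact set, $\boN$ consists of finitely many cusps
$T\times[0,\infty)$ with metric $ds^2+e^{-2s}g_T$, where $(T,g_T)$ is a flat torus
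or Klein bottle (see \cite{BePe}). Let $0<\eps<e^{-2}$. Multiply the metric of
$\boN$ by $\eps^{-2}$ and set $t=(s+\log\eps)/\eps$. The cusp then contains
$T\times[-2/\eps,\infty)$, with metric $dt^2+e^{-2\eps t}g_T$.

We will change this metric for $t\ge0$. Fix a smooth non increasing function
$\chi$, equal to $1$ on $(-\infty,0]$ and to $1/4$ on $[1/4,\infty)$, and let
$$
f(s)=1-\int_0^s\chi(\sigma)e^{-\sigma}\,d\sigma .
$$
Then $f(s)=e^{-s}$ for $s\le0$, and $f>1/2$, $f'<0$, $f''>0$ on $\R$. On
$X=T\times\R$ we consider the complete metric
$$
g_\eps=dt^2+f(\eps t)^2g_T ,
$$
and we write $T(c)=T\times\{c\}$. The letter $C$ will denote positive constants
depending only on $T$.

The sectional curvatures of $g_\eps$ lie between $-\eps^2(f'/f)^2$ and
$-\eps^2f''/f$, hence in $[-C\eps^2,0]$. On $\{t\ge-1/\eps\}$ we have
$1/2<f(\eps t)\le e$, and $g_\eps$ has bounded geometry there, uniformly in
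$\eps$. The Hessian of $t$ is $-h\,(g_\eps-dt^2)$, where
$h=-\eps f'(\eps t)/f(\eps t)\in(0,2\eps]$.

Let $\Sigma$ be a minimal surface in $(X,g_\eps)$, with unit normal $\nu$, second
fundamental form $A$ and Gauss curvature $K$. If $u=t_0-t$ for a constant $t_0$,
then $\Delta u=h(2-|\nabla u|^2)$ on $\Sigma$, and
\begin{equation}\label{eq:u}
0<\Delta u\le4\eps,\qquad |\nabla u|\le1,\qquad |\nabla^2u|\le|A|+4\eps .
\end{equation}
In particular $u$ has no interior local maximum. The Gauss equation gives
\begin{equation}\label{eq:gauss}
-\tfrac12|A|^2-C\eps^2\le K\le0,\qquad |A|^2+\Ric(\nu,\nu)\ge-2K-C\eps^2 .
\end{equation}

\subsection{Two quoted results}

The index of a compact minimal surface always refers to variations vanishing on
the boundary. For a two-sided surface it is the index of the form
$$
Q(\psi)=\int_\Sigma|\nabla\psi|^2-\big(|A|^2+\Ric(\nu,\nu)\big)\psi^2
$$
on Lipschitz functions vanishing on $\partial\Sigma$. An open set
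$U\subset\Sigma$ is stable if $Q(\psi)\ge0$ for all such $\psi$ which vanish
outside $U$.

\begin{thm}[Schoen \cite{Sch}; Rosenberg, Souam, Toubiana \cite{RST}]
\label{th:stable}
There is a universal constant $C_0$ with the following property. If $S$ is a
two-sided stable minimal surface in a complete $3$-manifold whose sectional
curvatures lie in $[-\Lambda,\Lambda]$, then for all $x\in S$
$$
|A|(x)\le \frac{C_0}{\min\{d_S(x,\partial S),\Lambda^{-1/2}\}} .
$$
\end{thm}

By a sweep-out of a closed manifold $M$ we mean a path $(\Omega_s)$ of sets of
finite perimeter, going from $\emptyset$ to $M$ up to null sets, which is
continuous in $L^1$ and whose boundaries vary continuously as varifolds.

\begin{thm}[Almgren, Pitts \cite{Alm,Pit}; Marques, Neves \cite{MaNe}]
\label{th:minmax}
Let $(\Omega_s)$ be a sweep-out of a closed Riemannian $3$-manifold $M$. Then $M$
contains a closed connected embedded minimal surface of index at most one and
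area at most $\max_s\Area(\partial\Omega_s)$.
\end{thm}

This is Theorem~1.2 of \cite{MaNe} with one parameter and $\Z_2$ coefficients.
The loop $s\mapsto\partial\Omega_s$ has positive width by \cite{Alm}, and we keep
one component of the min-max surface.

\section{Minimal surfaces of index at most one in the ends}
\label{sec:cusp}

\begin{prop}[Maximum principle]\label{prop:max}
There is $\eps_0(T)>0$ such that the following holds for $\eps\le\eps_0(T)$. Let
$\Sigma$ be a compact embedded minimal surface in $(X,g_\eps)$ of index at most
one, with $\partial\Sigma\subset T(c)$ for some $c\le-1/\eps$. Then
$\Sigma\subset\{t<0\}$.
\end{prop}

The proof occupies this section. Suppose there are counterexamples $\Sigma$ for a
sequence of values $\eps\to0$. We may take them connected. Every statement below
is meant for $\eps$ small enough in this sequence.

Let $p\in\Sigma$ be a point where $t$ is largest, so that $t(p)\ge0$, and let
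$$
u=t(p)-t\ge0 .
$$
By \eqref{eq:u}, $\partial\Sigma$ is not empty and the interior of $\Sigma$ lies
in $\{t>c\}$. Moreover $\Sigma$ is two-sided. Indeed, as observed in \cite{CHMR},
any loop in $\{t>c\}$ can be translated upwards off $\Sigma$, so its intersection
number with $\Sigma$ is zero modulo $2$.

From now on, the distance $d$ and the balls $B(x,s)$ are \emph{intrinsic} to
$\Sigma$. We set
$$
\rho=\eps^{-1/4},\qquad \Sigma'=\{x\in\Sigma: u(x)\le7\rho\}.
$$
Since $u\ge1/\eps$ on $\partial\Sigma$, the points of $\Sigma'$ are at distance
more than $\rho$ from $\partial\Sigma$.

\subsection{Curvature and area}

As $\Sigma$ is compact, all balls of sufficiently small radius are stable. Let
$r$ be the largest of the numbers $\rho,\rho/2,\rho/4,\dots$ such that every ball
of radius $r$ is stable. If $r<\rho$, choose $q\in\Sigma$ with $B(q,2r)$
unstable. Since the index is at most one, we then have
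\begin{equation}\label{eq:outside}
Q(\psi)\ge0\quad\text{whenever $\psi$ vanishes on $B(q,2r)\cup\partial\Sigma$}.
\end{equation}
If $r=\rho$, let $q=p$. We will not need any lower bound on $r$.

\begin{claim}\label{cl:curv}
On $\Sigma'$ we have $|A|\le C/r$ and $|A|\le C/\min\{1,d(\cdot,q)\}$.
\end{claim}

\begin{proof}
Let $x\in\Sigma'$. If $s\le\rho$ and $B(x,s)$ is stable, Theorem~\ref{th:stable}
gives $|A|(x)\le C/s$. This applies to $s=r$. It also applies to
$s=\min\{1,d(x,q)/3\}$. Indeed, either $s\le r$, or else $r<\rho$ and
$s+2r<d(x,q)$, in which case $B(x,s)$ is stable by \eqref{eq:outside}.
\end{proof}

\begin{claim}\label{cl:area}
For $0<R\le\rho$ we have $\Area B(p,R)\le CR^2$.
\end{claim}

\begin{proof}
Let $V=\Area B(p,R)$ and $\psi=(1-d(p,\cdot)/R)_+$. We first show that
\begin{equation}\label{eq:almost}
Q(\psi)\ge-C .
\end{equation}
If $R\le r$, then $Q(\psi)\ge0$. Suppose $R>r$. Take a $(1/r)$-Lipschitz function
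$\eta:\Sigma\to[0,1]$ equal to $0$ on $B(q,2r)$ and to $1$ outside $B(q,3r)$. By
\eqref{eq:outside}, $Q(\eta\psi)\ge0$. If $B(q,3r)$ misses $B(p,R)$, then
$\eta\psi=\psi$ and we are done. Otherwise $B(q,3r)\subset\Sigma'$. On this ball
$|A|\le C/r$, and $K\ge-C/r^2$ because $\eps\le1/r$. By Bishop's comparison
theorem its area is at most $Cr^2$. The integrands of $Q(\psi)$ and $Q(\eta\psi)$
agree outside this ball, and are at most $C/r^2$ in absolute value on it. This
proves \eqref{eq:almost}.

Next we bound $Q(\psi)$ from above. In polar coordinates about $p$, the ball
$B(p,R)$ is, up to a null set, the region $0<s<\tau(\theta)$, where
$\tau(\theta)$ is the smaller of $R$ and the distance to the cut point. The area
element is $J\,ds\,d\theta$, where $J(0)=0$, $J'(0)=1$ and $J''=-KJ\ge0$. Along
each ray $\psi=1-s/R$, so
$$
-\int_0^\tau K\psi^2J\,ds
=\Big[J'\psi^2-J(\psi^2)'\Big]_0^\tau+\frac2{R^2}\int_0^\tau J\,ds
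\ge-1+\frac2{R^2}\int_0^\tau J\,ds ,
$$
since $J,J'\ge0$ and $(\psi^2)'\le0$. Integrating in $\theta$ gives
$\int K\psi^2\le2\pi-2V/R^2$. With \eqref{eq:gauss} and \eqref{eq:almost} we get
$$
-C\le Q(\psi)\le\frac V{R^2}+2\int K\psi^2+C\eps^2V
\le4\pi-(3-C\eps^2R^2)\frac V{R^2}.
$$
The claim follows, because $\eps R\le\eps\rho\to0$.
\end{proof}

\subsection{The Liouville argument}

\begin{claim}\label{cl:liouville}
For every fixed $R$, $\sup_{B(p,R)}u\to0$ as $\eps\to0$.
\end{claim}

\begin{proof}
Let $\phi$ be equal to $1$ on $B(p,\sqrt\rho)$, to $0$ outside $B(p,\rho)$, and
to $2-2\log d(p,\cdot)/\log\rho$ in between. Applying Claim~\ref{cl:area} to the
radii $2^{-j}\rho$, we find
$$
\int|\nabla\phi|^2\le\frac C{\log\rho},\qquad\int\phi^2\le C\rho^2 .
$$
Let $I=\int\phi^2e^{-u}|\nabla u|^2$. An integration by parts, together with
\eqref{eq:u} and $e^{-u}\le1$, gives
$$
I=\int\phi^2e^{-u}\Delta u+2\int\phi\, e^{-u}\langle\nabla\phi,\nabla u\rangle
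\le4\eps\int\phi^2+\frac I2+2\int|\nabla\phi|^2 .
$$
Hence $I\le C\sqrt\eps+C/\log\rho$, which tends to $0$.

Fix $\delta\in(0,1)$. Suppose that $|\nabla u|(x)\ge\delta$ at some point $x$ of
$B(p,R)\setminus B(q,\delta)$. By Claim~\ref{cl:curv} and \eqref{eq:u}, $|A|$ and
$|\nabla^2u|$ are at most $C/\delta$ on $B(x,\delta/2)$. So there is
$s\in(0,\delta/2)$, depending only on $\delta$ and $T$, such that $B(x,s)$ is a
graph over its tangent plane at $x$, has area at least $s^2$, and satisfies
$|\nabla u|\ge\delta/2$. Then $I\ge e^{-R-1}s^2\delta^2/4$, which is false for
small $\eps$.

Thus $|\nabla u|<\delta$ on $B(p,R)\setminus B(q,\delta)$ for small $\eps$. A
minimizing geodesic from $p$ spends length at most $2\delta$ in $B(q,\delta)$,
and there $|\nabla u|\le1$. Since $u(p)=0$, we obtain $u\le(R+2)\delta$ on
$B(p,R)$.
\end{proof}

\subsection{A sheet which closes up}

Let $P:\Sigma\to T$ be the vertical projection. It is $2$-Lipschitz, since
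$f>1/2$. Fix $b\in(0,1)$ smaller than the injectivity radius of $T$, and let
$D\subset T$ be the open disk of radius $b$ about $P(q)$. The points of $\Sigma$
over $T\setminus D$ are at distance at least $b/2$ from $q$. Any two points of
$T\setminus D$ are joined in $T\setminus D$ by a path of length at most
$\ell=\diam T+4$.

\begin{claim}\label{cl:graph}
There is $\delta>0$, depending only on $T$, such that on the open set
$$
G=\{x\in\Sigma: u(x)<\delta^2,\ d(x,q)>b/3\}
$$
every tangent vector $v$ satisfies $|v|\le2|dP(v)|$. In particular $P$ is a local
diffeomorphism on $G$.
\end{claim}

\begin{proof}
Let $\delta<b/6$ and $x\in G$. On $B(x,b/6)$ we have $|\nabla^2u|\le C$, by
Claim~\ref{cl:curv} and \eqref{eq:u}. Follow the geodesic from $x$ in the
direction of $-\nabla u$ for a length $\delta$. Since $u\ge0$, Taylor's formula
gives $0\le\delta^2-\delta|\nabla u|(x)+C\delta^2$. So $|\nabla u|\le1/2$ on $G$
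if $\delta$ is small. Also $f(\eps t)^2\le e^{2\eps}\le3$ on $G$. Therefore
$|v|^2\le\frac14|v|^2+3|dP(v)|^2$.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:max}]
We construct a continuous section of $P$ with values in $G$.

Since $d(p,\partial\Sigma)\ge1/\eps$, there is a point $p'$ with
$d(p,p')=8\ell+2$. One of $p$ and $p'$, call it $x_0$, is at distance at least
$4\ell+1$ from $q$. By Claim~\ref{cl:liouville} with $R=12\ell+3$, the closed
ball of radius $4\ell$ about $x_0$ is contained in $G$. By Claim~\ref{cl:graph},
every path in $T$ of length at most $2\ell$ starting at $P(x_0)$ therefore lifts
to a path in $G$ starting at $x_0$. Lift a path of length at most $\ell$ ending
at a point $z_1\in\partial D$, and let $x_1$ be the end of the lift. Then every
path of length at most $\ell$ from $z_1$ lifts to $G$ from $x_1$.

For $x\in G$ lying over $T\setminus D$, let $m(x)$ be the number of points of
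$\Sigma$ vertically above $x$. All these points belong to $G$, so the upward
vertical ray from $x$ is transverse to $\Sigma$. Since $\Sigma$ is compact and
embedded, $m$ is finite and locally constant on $G\cap P^{-1}(T\setminus D)$.

Given $z\in T\setminus D$, join $z_1$ to $z$ in $T\setminus D$ by a path of
length at most $\ell$, and lift this path from $x_1$. The function $m$ is
constant along the lift. So its end $\sigma(z)$ is the unique point of $\Sigma$
over $z$ with exactly $m(x_1)$ points above it, and it does not depend on the
path. As $m$ is locally constant, $\sigma$ agrees near each $z$ with a local
inverse of $P$. Hence $\sigma$ is continuous on $T\setminus D$.

Lifting from $x_1$ the segments of $\overline D$ which start at $z_1$ gives a
continuous section $\overline D\to G$. It agrees with $\sigma$ at $z_1$, hence on
the connected set $\partial D$, by uniqueness of lifts. We have thus extended
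$\sigma$ to a continuous section $T\to G$.

The set $\sigma(T)$ is compact, and it is open in $\Sigma\setminus\partial\Sigma$
because $P$ is a local diffeomorphism on $G$. The maximum of $u$ on $\sigma(T)$
is then an interior local maximum of $u$. This contradicts \eqref{eq:u}.
\end{proof}

\section{The compact embedded minimal surface in $\boN$}
\label{sec:exist}

We now run the construction of \cite{CHMR,Cor}, using Proposition~\ref{prop:max}
as the maximum principle.

\begin{proof}[Proof of Theorem A]
If $\boN$ is compact, Theorem~\ref{th:minmax} applies directly. Otherwise let
$T_1,\dots,T_k$ be the cross sections of the cusps. Fix $\eps<e^{-2}$ smaller
than every $\eps_0(T_i)$. Rescale $\boN$ as in Section~\ref{sec:facts}, and let
$\boN_0$ be the compact manifold obtained by removing $\{t>0\}$ from each cusp.

Let $L$ be a positive integer. In each cusp we use the metric $g_\eps$ for
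$0\le t\le L$. We replace $\{t\ge L\}$ by a cap $\{L\le t\le L+1\}$, described at
the end of the proof, in which the surfaces $T_i(t)$ shrink to a circle as
$t\to L+1$. For $0\le t<L+1$, the area of $T_i(t)$ decreases and its mean
curvature vector is a positive multiple of $\partial_t$. We obtain a closed
Riemannian manifold $M_L$ containing $\boN_0$.

Choose a Morse function $w:\boN_0\to[-1,0]$, independent of $L$, which equals $t$
near $\partial\boN_0$ and is negative in the interior. Extend it to $M_L$ by $t$.
The sets $\{w<s\}$, $-1\le s\le L+1$, form a sweep-out. Their boundaries have area
at most
$$
W=\max_{-1\le s\le0}\Area(w^{-1}(s)),
$$
which does not depend on $L$. Theorem~\ref{th:minmax} gives a closed connected
embedded minimal surface $\Sigma\subset M_L$ of index at most one and area at
most $W$.

The surface $\Sigma$ meets $\boN_0$. Otherwise $t$ would have a minimum on
$\Sigma$ with value in $(0,L+1)$, which the direction of the mean curvature
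vector of $T_i(t)$ forbids. So if $\Sigma$ reaches $T_i(L)$, it meets
$T_i(j+\frac12)$ for $j=0,\dots,L-1$. Since $g_\eps$ has bounded geometry on
$\{t\ge0\}$, the monotonicity formula \cite[\S17]{Sim} then shows that $\Sigma$
has area at least $c_0$ in each slab $T_i\times(j,j+1)$, with $c_0>0$ independent
of $i$, $j$ and $L$. We take $L>W/c_0$. Then $\Sigma$ misses all the caps.

Choose $c\in(-2/\eps,-1/\eps)$ such that $\Sigma$ is transverse to every
$T_i(c)$. The part of $\Sigma$ in $T_i\times[c,L)$, if not empty, is a compact
embedded minimal surface for $g_\eps$, of index at most one, with boundary in
$T_i(c)$. By Proposition~\ref{prop:max} it lies in $\{t<0\}$. Hence $\Sigma$ lies
in the interior of $\boN_0$, where the metric is a constant multiple of the
hyperbolic one. So $\Sigma$ is a closed embedded minimal surface of $\boN$.

It remains to describe the caps. Write $T_i=\R^2/\Gamma$, in Euclidean
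coordinates such that $\Gamma$ is generated by
$$
(x,y)\mapsto(x+\alpha,y),\qquad(x,y)\mapsto(\pm x+\beta,y+\gamma),
$$
with $\alpha,\gamma>0$. The minus sign occurs for a Klein bottle. On
$T_i\times[L,L+1)$ take the metric
$$
dt^2+F_1(t)^2dx^2+F_2(t)^2dy^2 ,
$$
where $F_1,F_2$ are smooth and positive, $F_1'<0$ and $F_2'\le0$. We require both
functions to equal $f(\eps t)$ near $L$. Near $L+1$ we require that
$F_1=2\pi(L+1-t)/\alpha$ and that $F_2$ be constant. There
$(L+1-t,\,2\pi x/\alpha)$ are polar coordinates on a flat disk, and the second
generator acts on the product of this disk with the $y$-axis by an isometry which
translates $y$. So the metric extends smoothly over a circle $\{t=L+1\}$, and the
cap is a solid torus or a solid Klein bottle. The properties of the area and of
the mean curvature of $T_i(t)$ used above follow from $(F_1F_2)'<0$.
\end{proof}

\end{document}
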